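\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ko}{K_{\rm op}}
\newcommand{\Kc}{K_{\rm cl}}
\newcommand{\Uo}{U_{\rm op}}
\newcommand{\Uc}{U_{\rm cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\def\eps{\varepsilon}

\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Well-posedness of the Stokes and Navier--Stokes equations in domains with topological transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study incompressible viscous flow, with zero velocity on the boundary, in an evolving domain that changes its topology. The domain is given by a smooth level set function whose time derivative does not vanish at its critical points. These points may be degenerate, need not be isolated, and may occur at countably many times. For the Stokes equations in any dimension and the Navier--Stokes equations in two dimensions, we prove that exactly one weak solution is right-continuous in $L^2$. It is the only weak solution if and only if no square integrable solenoidal field can pass through a critical set at which the domain opens. Sets of zero capacity have this property, and the capacity threshold is sharp. For analytic level set functions, uniqueness fails exactly when a piece of a wall with fluid on both sides disappears at once. In three dimensions we obtain weak--strong uniqueness. Finally, if the condition on the time derivative is violated at a single point, that point can emit a finite amount of kinetic energy.
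\end{abstract}

\section{Introduction}\label{s:intro}

A viscous fluid often occupies a region whose topology is not fixed. Liquid pockets appear in a melting solid and join, channels freeze shut, inclusions dissolve, and membranes between chambers break up. We ask whether the equations of incompressible flow determine the velocity across such events, when the evolution of the region is given.

If the domains are images of one reference domain under a smooth family of diffeomorphisms, the theory runs parallel to that for a fixed domain; see \cite{FujitaSauer,InoueWakimoto,MiyakawaTeramoto,Saal,DGH}. Existence of weak solutions needs much less: Neustupa \cite{Neustupa} proved it for continuously varying domains without any smoothness. We are not aware, however, of a uniqueness theorem for flow through a splitting or a merger, even for the linear Stokes system. In the related problem of a rigid body in a planar fluid, Glass and Sueur \cite{GlassSueur} prove uniqueness up to the first collision, and Starovoitov \cite{Starovoitov} gives an example of non-uniqueness after contact.

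More is known for parabolic equations without a constraint; see, e.g., \cite{Lions,BHL,Savare,CNO,SSSS}. The closest work, and our starting point, is that of Olshanskii and Reusken \cite{OR}. They prove well-posedness of the heat equation in a level set domain with one nondegenerate critical point in dimension two or three, except when a hole (in 2D) or a void (in 3D) is created or vanishes. Their proof multiplies the solution by a cut-off function and uses the Morse normal form. For incompressible flow a cut-off destroys the constraint, and the constants in the usual correction of the divergence degenerate near a transition. It turns out that this is more than a technical obstacle. Through the pressure, a change of the domain on a set of measure zero can set the fluid in motion.

We keep the level set description of \cite{OR} and the condition $\phi_t\ne0$ at critical points, but drop nondegeneracy, isolation and the restriction on the dimension. A critical point is called opening if $\phi_t<0$, and we assume that opening points occur at countably many times. For the Stokes equations in dimension $d\ge2$ and the Navier--Stokes equations with $d=2$ we prove the following.
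\begin{itemize}
\item There is exactly one weak solution that is right-continuous in $L^2$. It is unique among \emph{all} weak solutions if and only if the sets of opening points are \emph{impermeable}, which is a stationary condition on single time slices (Theorem~\ref{T:main}).
\item Sets of zero capacity are impermeable. This covers all transitions at isolated critical points, degenerate or not. For analytic $\phi$ the only obstruction is a two-sided wall that disappears at once (Theorem~\ref{T:class}).
\item Every compact subset of a hyperplane with positive capacity is the opening set of an evolution for which uniqueness fails (Theorem~\ref{T:sieve}).
\end{itemize}
If the hypotheses hold in both directions of time, we also obtain the energy equality, density of smooth fields, and weak--strong uniqueness for the three-dimensional Navier--Stokes equations (Corollary~\ref{C:parts} and Theorem~\ref{T:3D}). The condition $\phi_t\neq0$ cannot be given up even at one point (Theorem~\ref{T:point}).

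The main difficulty is to show that no kinetic energy enters the fluid at vanishing length scales just after a critical time. For this we continue a square integrable solenoidal field forward in time by mollifying it and moving it into the domain at the parabolic scale. The construction uses only upper bounds for derivatives of $\phi$, so it needs no normal form and no uniform inf-sup constant. We do not treat uncountably many opening times, nor existence for nonzero boundary velocities.

The paper proceeds as follows. Section~\ref{s:domains} describes the domains and gives geometric criteria for impermeability. Section~\ref{s:model} defines weak solutions and the spaces $H_0$ and $W$. The core of the analysis is the study of $W$ in Section~\ref{s:W}. Well-posedness is proved in Section~\ref{s:wellP}, and Section~\ref{s:ex} contains the counterexamples.

We write $L^2$ and $H^1$ for the spaces of vector fields on $\R^d$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the $L^2(\R^d)$ inner product and norm. The $L^2(\omega)$ norm is $\|\cdot\|_\omega$. Fields given on a subset are extended by zero, and ``solenoidal'' means divergence free in all of $\R^d$. The operators $\nabla$ and $\dv$ act on $x$ only.

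\section{Domain evolution}\label{s:domains}

Let $d\ge2$ and $\phi\in C^\infty(\R^d\times[0,T])$, with $\phi=1$ for large $|x|$. We set
\[
\Omega(t)=\{x:\phi(x,t)<0\},\qquad \Gamma(t)=\{x:\phi(x,t)=0\},\qquad \Omega^*(t)=\Omega(t)\cup\Gamma(t),
\]
and $\cQ=\bigcup_{0<t<T}\Omega(t)\times\{t\}$. The set $\Omega(t)$ may be disconnected or empty, and the compact set $\Omega^*(t)$ may be larger than its closure. A \emph{critical point} is a point $(x,t)$ with $\phi=0$ and $\nabla\phi=0$.

\begin{assumption}\label{A1}\rm
At every critical point, $\phi_t\ne0$.
\end{assumption}

The critical points at time $t$ then form two disjoint compact sets,
\[
\Ko(t)=\{x\in\Gamma(t):\nabla\phi=0,\ \phi_t<0\},\qquad
\Kc(t)=\{x\in\Gamma(t):\nabla\phi=0,\ \phi_t>0\},
\]
which we call the \emph{opening} and the \emph{closing} set. In the classification of \cite{OR}, merging, creation of an island and vanishing of a hole take place at opening points. Reversal of time exchanges the two sets. We call $t$ an \emph{opening time} if $\Ko(t)\ne\emptyset$. The opening times form a closed set.

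\begin{assumption}\label{A2}\rm
There are at most countably many opening times.
\end{assumption}

Both assumptions are in force unless we say otherwise. Nothing is assumed about the number of closing times.

\subsection{Impermeable opening sets}
For an open set $\omega\subset\R^d$, let $\cD(\omega)$ be the space of smooth solenoidal fields with compact support in $\omega$. Its closures in $L^2$ and $H^1$ are $L(\omega)$ and $V(\omega)$. We abbreviate $L(t)=L(\Omega(t))$ and $V(t)=V(\Omega(t))$, and denote by $P_t$ the orthogonal projection of $L^2$ onto $L(t)$. We use two standard facts \cite[Chapter~III]{Galdi}:
\begin{itemize}
\item[(F1)] The orthogonal complement of $L(\omega)$ in $L^2(\omega)^d$ consists of the gradients $\nabla p\in L^2(\omega)^d$ with $p\in H^1_{\rm loc}(\omega)$.
\item[(F2)] If $\omega$ is connected, every function in $C_c^\infty(\omega)$ with zero integral is the divergence of a field in $C_c^\infty(\omega)^d$.
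\end{itemize}

\begin{definition}\rm
Let $Z(\tau)$ be the space of solenoidal fields in $L^2$ that vanish outside $\Omega^*(\tau)$ and in some neighborhood of $\Kc(\tau)$. The set $\Ko(\tau)$ is \emph{impermeable} if $Z(\tau)\subset L(\tau)$, and \emph{permeable} otherwise.
\end{definition}

A field in $Z(\tau)$ is free to carry flux through $\Ko(\tau)$, whereas a field in $L(\tau)$ is not.

A compact set $S$ has \emph{zero capacity} if there are $\chi_n\in C_c^\infty(\R^d)$ with $0\le\chi_n\le1$, $\chi_n=1$ near $S$, and $\chi_n\to0$ in $H^1(\R^d)$. This holds if $S$ has $\sigma$-finite $(d-2)$-dimensional Hausdorff measure; see \cite[Section~4.7]{EG} for $d\ge3$, while for $d=2$ such a set is countable.

\begin{lemma}\label{L:cap}
Let $S\subset\Ko(\tau)$ be a compact set of zero capacity, possibly empty. Suppose that near every point of $\Ko(\tau)\setminus S$ the set $\Gamma(\tau)$ is a smooth hypersurface with $\Omega(\tau)$ on at most one side. Then $\Ko(\tau)$ is impermeable.
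\end{lemma}
\begin{proof}
We omit $\tau$. The same description of $\Gamma$ holds near its noncritical points. Hence $\Gamma\setminus\Kc$ is a null set, and any $z\in Z$ vanishes a.e.\ outside $\Omega$. By (F1) we must show $\int_\Omega z\cdot\nabla p=0$ whenever $\nabla p\in L^2(\Omega)^d$. By truncation we may take $p$ bounded.

Choose a smooth $\eta$ with $\eta=1$ near $\supp z$ and $\eta=0$ near $\Kc$. The function $p\eta(1-\chi_n)\in H^1(\Omega)$ vanishes near $S\cup\Kc$. It therefore extends to $H^1(\R^d)$ by a partition of unity and local reflections. Since $z$ is solenoidal,
\[
0=\int_\Omega z\cdot\nabla\big(p\eta(1-\chi_n)\big)=\int_\Omega(1-\chi_n)\,z\cdot\nabla p-\int_\Omega p\,z\cdot\nabla\chi_n .
\]
Now let $n\to\infty$.
\end{proof}

\subsection{A classification result}
We say that a \emph{wall disappears} at time $\tau$ if, near some point of $\Ko(\tau)$, the set $\Gamma(\tau)$ is a smooth hypersurface with $\Omega(\tau)$ on both sides. The local model is $\phi=-x_1^2-(t-\tau)$.

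\begin{theorem}\label{T:class}
Let Assumption~\ref{A1} hold.
\begin{itemize}
\item[\rm(a)] If $\Ko(\tau)$ has zero capacity, it is impermeable. In particular, if there are at most countably many opening points in space--time, then Assumption~\ref{A2} holds and all opening sets are impermeable.
\item[\rm(b)] If a wall disappears at time $\tau$, then $\Ko(\tau)$ is permeable.
\item[\rm(c)] If $\phi$ is real analytic near its zero set, then critical points occur at finitely many times, and $\Ko(\tau)$ is permeable if and only if a wall disappears at time $\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) This is Lemma~\ref{L:cap} with $S=\Ko(\tau)$.

(b) Take a small ball $B$ around the point in question, disjoint from $\Kc(\tau)$, and let $B^+$ be one side of $\Gamma(\tau)$ in $B$. Choose $z\in\cD(B)\subset Z(\tau)$ with nonzero normal component at the center. Let $p=\eta 1_{B^+}$, where $\eta\ge0$ is a smooth bump concentrated near the center. Then $p$ is smooth in $\Omega(\tau)$, and $\int_{\Omega(\tau)}z\cdot\nabla p=\int_{\Gamma(\tau)}\eta\,z\cdot n\ne0$. So $z\notin L(\tau)$.

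(c) We use that a compact semianalytic set is a finite union of connected analytic manifolds, and that its points other than the smooth points of top dimension form a closed semianalytic set of lower dimension \cite{BM}. On each manifold contained in the critical set we have $0=d\phi=\phi_t\,dt$, so $t$ is constant there. This gives finitely many critical times.

By analyticity the interior of the compact set $\Gamma(\tau)$ is both open and closed, hence empty. The points near which $\Gamma(\tau)$ is not an analytic hypersurface thus form a compact set of dimension at most $d-2$, which has zero capacity. Let $S$ be its intersection with $\Ko(\tau)$. If no wall disappears, Lemma~\ref{L:cap} applies. The converse is (b).
\end{proof}

\section{Flow equations and space--time function spaces}\label{s:model}

We consider
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu-\Delta u+\beta\dv(u\otimes u)+\nabla p=f,\qquad \dv u=0\qquad\text{in }\cQ,\\
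u=0\quad\text{on }\partial\Omega(t),\qquad u(0)=u_0 .
\end{gathered}
\end{equation}
Here $\beta=0$ for the Stokes equations, and $\beta=1$, $d\in\{2,3\}$ for the Navier--Stokes equations. The boundary condition describes, for example, a melt in contact with a resting solid of the same density. The definitions and lemmas of this section do not use Assumptions~\ref{A1} and~\ref{A2}.

\subsection{Function spaces and traces}
A \emph{test field on $[s,t]$} is a smooth field on $\R^d\times[s,t]$, solenoidal in $x$, whose support is a compact subset of $\{\phi<0\}$. It need not vanish at the times $s$ and $t$. Let $\cD(\cQ)$ consist of the test fields with compact support in $\cQ$. Let $H_0$ be the closure of $\cD(\cQ)$ in $L^2(0,T;H^1)$, with the inner product $(u,v)_H=\int_0^T(\nabla u,\nabla v)\,dt$.

Fix a sequence $\varphi_j\in\cD(\R^d)$ such that, for every open $\omega$, the members supported in $\omega$ are dense in $V(\omega)$. It suffices to arrange this for finite unions of rational balls. The sets $I_j=\{t:\supp\varphi_j\subset\Omega(t)\}$ are open in $[0,T]$.

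\begin{lemma}\label{L:H0}
$H_0=\{u\in L^2(0,T;H^1): u(t)\in V(t)\text{ for a.e.\ }t\}$.
\end{lemma}
\begin{proof}
The space on the right is closed and contains $\cD(\cQ)$. Let $u$ belong to it and be orthogonal to all $\zeta(t)\varphi_j(x)$ with $\zeta\in C_c^\infty(I_j\cap(0,T))$. Then for a.e.\ $t$ we have $(\nabla u(t),\nabla\varphi_j)=0$ whenever $t\in I_j$. Hence $u=0$.
\end{proof}

Under Assumption~\ref{A1}, Sard's theorem shows that $\Omega(t)$ is smooth for a.e.\ $t$. So $H_0$ is then the space of all solenoidal fields in $L^2(0,T;H^1)$ that vanish outside $\cQ$.

As in \cite{Lions,OR}, we set $W=\{u\in H_0:\partial_tu\in H_0'\}$, with $\|u\|_W^2=\|u\|_H^2+\|\partial_tu\|_{H_0'}^2$. Thus $u\in W$ means that there is a matrix field $F\in L^2(\R^d\times(0,T))$ with
\begin{equation}\label{dt}
-\int_0^T(u,\partial_t\varphi)\,dt=\int_0^T(F,\nabla\varphi)\,dt\qquad\text{for all }\varphi\in\cD(\cQ).
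\end{equation}
The letter $F$ will always have this meaning.

A \emph{Lebesgue time} of $u$ is a Lebesgue point $t$ of $u:(0,T)\to H^1$ at which $u(t)\in V(t)$. Almost every time is one. Cutting off in time gives, for Lebesgue times $s<t$ and test fields $\varphi$ on $[s,t]$,
\begin{equation}\label{test}
(u(t),\varphi(t))-(u(s),\varphi(s))=\int_s^t\big[(u,\partial_t\varphi)+(F,\nabla\varphi)\big].
\end{equation}
Hence for every $\tau\in[0,T]$ and $\varphi\in\cD(\Omega(\tau))$, the number $(u(t),\varphi)$ has a limit as $t\to\tau$ through Lebesgue times. If these limits are represented by an element of $L(\tau)$, we call it the \emph{trace} of $u$ and denote it by $u(\tau)$. At Lebesgue times this agrees with the previous meaning. By the Riesz theorem,
\begin{equation}\label{lsc}
\text{the trace exists, and }\ \|u(\tau)\|\le\liminf_{n\to\infty}\|u(t_n)\|,
\end{equation}
whenever the right-hand side is finite for some Lebesgue times $t_n\to\tau$.

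Identity \eqref{test} extends to all times $s<t$ at which traces exist. Indeed, $\|\varphi(\sigma)-\varphi(s)\|\le C|\sigma-s|$, and $|\sigma-s|\,\|u(\sigma)\|\to0$ along some Lebesgue times $\sigma\downarrow s$; the same holds at $t$. All these statements remain true if $F$ is only in $L^1(0,T;L^2)$.

\subsection{Weak solutions}
Let $u_0\in L(0)$ and $f\in H_0'$, and write $\langle f,v\rangle=\int_0^T(G,\nabla v)\,dt$ with $G$ square integrable. A \emph{weak solution} of \eqref{NS} is a field $u\in H_0$ that has the trace $u(0)=u_0$ and satisfies \eqref{dt} with
\[
F=G-\nabla u+\beta\,u\otimes u .
\]
For $\beta=1$ we also require $u\in L^\infty(0,T;L^2)$. By \eqref{test}, this is the usual formulation with test fields that vanish near $T$ and with the term $(u_0,\varphi(0))$. Weak solutions on $(s,T)$ are defined in the same way. If $\beta=0$ or $d=2$, weak solutions belong to $W$; for $d=2$ this follows from Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\|\nabla v\|$.

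The next lemma is essentially known \cite{Neustupa}. Appendix~\ref{App} gives a short proof in the form we need.

\begin{lemma}\label{L:exist}
{\rm(a)} For $s\in[0,T)$ and any initial value in $L(s)$ there is a weak solution on $(s,T)$ whose traces exist and satisfy, for all $t\in[s,T]$,
\begin{equation}\label{EI}
\tfrac12\|u(t)\|^2+\int_s^t\|\nabla u\|^2\le\tfrac12\|u(s)\|^2+\int_s^t(G,\nabla u).
\end{equation}
Moreover, $u(t)\to u(s)$ in $L^2$ as $t\downarrow s$.

{\rm(b)} Let $u^n$ be weak solutions on $(s,T)$ with the same $f$, bounded in $L^2(s,T;H^1)\cap L^\infty(s,T;L^2)$. Then a subsequence converges to a weak solution, weakly in $L^2(s,T;H^1)$ and strongly in $L^2(s,T;L^2)$, and its traces converge weakly at every time.
\end{lemma}

\section{Properties of the solution space $W$}\label{s:W}

For $u\in W$ and Lebesgue times $t$, let
\[
e(t)=\tfrac12\|u(t)\|^2-\int_0^t(F,\nabla u).
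\]
In a fixed domain $e$ is constant. For uniqueness it suffices that $e$ does not increase, and we investigate this in four steps.
\begin{itemize}
\item[a)] (Lemma~\ref{L:between}) The function $e$ does not increase between opening times.
\item[b)] (Lemmas~\ref{L:deform} and~\ref{L:ext}) A solenoidal $L^2$ field that vanishes near the closing set can be continued forward in time as a test field, with bounds in terms of its $L^2$ norm.
\item[c)] (Lemma~\ref{L:split}) Shortly after a critical time, every field splits into a part that can be continued forward and a part that can be continued backward.
\item[d)] (Lemma~\ref{L:limit}) Consequently $u$ has a strong limit from the right along suitable times. Impermeability identifies this limit with the trace.
\end{itemize}
\smallskip

The \emph{Piola transform} of a field $v$ under a diffeomorphism $\Theta$ is $(\nabla\Theta\,v/\det\nabla\Theta)\circ\Theta^{-1}$. Its divergence is $(\dv v/\det\nabla\Theta)\circ\Theta^{-1}$. The first lemma combines this transform with one-sided Steklov averages, a familiar device for domains with one-sided control of the motion; cf.\ \cite{SSSS}.

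\begin{lemma}\label{L:between}
Let $u\in W$, and let $I\subset(0,T)$ be a compact interval without opening times. Then $e$ is nonincreasing in the interior of $I$.
\end{lemma}
\begin{proof}
By compactness, for large $N$ the field $b=N\nabla\phi$ satisfies $\phi_t+b\cdot\nabla\phi>0$ on $\Gamma(t)$ for $t\in I$. Along its trajectories, $\phi$ can cross zero only upward. So for $t\le\sigma$ in $I$, the flow of $b$ from time $\sigma$ back to time $t$ maps $\Omega(\sigma)$ into $\Omega(t)$. Let $E(t,\sigma)$ be the Piola transform under this flow map. These operators are uniformly bounded and strongly continuous on $H^1$, and
\[
\partial_tE(t,\sigma)v=-\cL E(t,\sigma)v,\qquad \cL v=(b\cdot\nabla)v-(v\cdot\nabla)b+(\dv b)\,v .
\]
Define
\begin{equation}\label{steklov}
u^h(t)=\frac1h\int_t^{t+h}E(t,\sigma)u(\sigma)\,d\sigma,\qquad\text{so that}\quad
\partial_tu^h=\frac{E(t,t+h)u(t+h)-u(t)}h-\cL u^h .
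\end{equation}
Let $\zeta\ge0$ be smooth with support in the interior of $I$, and let $h$ be small. If $u\in\cD(\cQ)$, then $\zeta u^h\in\cD(\cQ)$. The map $u\mapsto\zeta u^h$ is continuous from $H_0$ to $H_0\cap H^1(0,T;L^2)$. Hence $\zeta u^h$ is admissible in \eqref{dt} for our $u$.

Put $w_\sigma=E(\sigma,t+h)u(t+h)$. From $(u,w-u)\le\frac12(\|w\|^2-\|u\|^2)$ and $\partial_\sigma\|w_\sigma\|^2=-2(w_\sigma,\cL w_\sigma)$ we get
\[
(u,\partial_tu^h)\le\frac{\|u(t+h)\|^2-\|u(t)\|^2}{2h}+\Big[\frac1h\int_t^{t+h}(w_\sigma,\cL w_\sigma)\,d\sigma-(u,\cL u^h)\Big].
\]
As $h\to0$, we have $u^h\to u$ in $L^2_{\rm loc}(H^1)$, and the bracket tends to zero in $L^1_{\rm loc}$. Thus \eqref{dt} yields $-\frac12\int\zeta'\|u\|^2\le\int\zeta\,(F,\nabla u)$, that is, $e'\le0$ in the sense of distributions. The claim follows because $e$ is approximately continuous at Lebesgue times.
\end{proof}

The next lemma contains the geometric part of the argument. Where $|\nabla\phi|\lesssim\sqrt h$ near an opening point, the domain gains a layer of width comparable to $\sqrt h$ in time $h$. Where $|\nabla\phi|\gg\sqrt h$, the boundary is almost flat at the scale $\sqrt h$, and such a layer can be gained by a deformation.

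\begin{lemma}\label{L:deform}
Let $\tau\in[0,T]$ and let $U\supset\Kc(\tau)$ be open. There are $\delta,\kappa\in(0,\frac12]$ and $C$ with the following property. For $s<s+h$ in $J=[\tau-\delta,\tau+\delta]\cap[0,T]$ and $r=\sqrt h$, there are a compact set $S_h\subset\{|\phi(\cdot,s)|\le Cr\}$ and a diffeomorphism $\Theta_h={\rm id}+X_h$ of $\R^d$, smooth in $(x,h)$, such that:
\begin{itemize}
\item[\rm(i)] $X_h$ and its derivatives in $(x,h)$ vanish outside $S_h$, $|\nabla X_h|\le\frac12$, and
\[
|\nabla^kX_h|+h\,|\partial_h\nabla^kX_h|\le Cr^{1-k},\qquad k=0,1,2;
\]
\item[\rm(ii)] $\Theta_h(x)\in\Omega(s+h)$ whenever $\dist(x,\Omega^*(s)\setminus U)\le\kappa r$;
\item[\rm(iii)] $\|v\|_{S_h}\le Cr\|\nabla v\|$ for every $v\in H^1$ that vanishes at distance greater than $\kappa r$ from $\Omega^*(s)\cup\Omega^*(s+h)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda\ge1$ bound the derivatives of $\phi$ up to order three, and put $M=10\Lambda$. Write $\phi^s=\phi(\cdot,s)$, $g=|\nabla\phi^s|$ and $n=\nabla\phi^s/g$. Take smooth $\eta_1,\eta_2:\R\to[0,1]$ with $\eta_1=0$ on $(-\infty,1]$, $\eta_1=1$ on $[2,\infty)$, $\eta_2=1$ on $[-1,1]$, and $\eta_2=0$ outside $[-2,2]$. For $a\in(0,1]$, to be chosen, set $\kappa=a/2$ and
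\[
X_h=-a\,r\,\eta_1\Big(\frac g{Mr}\Big)\,\eta_2\Big(\frac{\phi^s}{rg}\Big)\,n,\qquad S_h=\{g\ge Mr,\ |\phi^s|\le2rg\}.
\]

\textbf{Proof of (i).} On $S_h$ we have $|\nabla g|\le\Lambda$, $|\nabla^2g|\le C/r$, and $|\nabla^kn|\le Cr^{-k}$ for $k=1,2$. Also $q=\phi^s/(rg)$ satisfies $|q|\le2$ and $\nabla q=n/r-q\nabla g/g$. Therefore each spatial derivative of $X_h$ costs a factor $C/r$, and the derivative in $h$ costs $C/h$. This gives the bounds with a constant $Ca$, where $C$ does not depend on $a$. For small $a$ we get $|\nabla X_h|\le\frac12$.

\textbf{Proof of (iii).} Let $x\in S_h$, $|y-x-5rn(x)|<r$ and $t\in[s,s+h]$. Taylor's formula gives
\[
\phi(y,t)\ge-2rg+4rg-18\Lambda r^2-\Lambda r^2\ge\Lambda r^2>0 .
\]
So $v$ vanishes on the ball $B(x+5rn,r/2)$, and Poincar\'e's inequality gives $\|v\|_{B(x,6r)}\le Cr\|\nabla v\|_{B(x,6r)}$. Now sum the squares over a maximal $r$-separated subset of $S_h$.

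\textbf{Proof of (ii).} For $x$ as in (ii), let $m=\max_{s\le t\le s+h}\phi_t(\Theta_h(x),t)\le\Lambda$. Taylor's formula at $x$ gives
\begin{align}
\phi^s(x)&\le\tfrac a2rg+\tfrac18\Lambda a^2r^2,\label{T1}\\
\phi(\Theta_h(x),s+h)&\le\phi^s(x)-a\,rg\,\eta_1\eta_2+\tfrac12\Lambda a^2r^2+mr^2.\label{T2}
\end{align}
At time $\tau$, all critical points in the closed set $\R^d\setminus U$ are opening. By compactness there is $c_0>0$, independent of $a$, such that for small $\delta$
\begin{equation}\label{sign}
g\le c_0\ \text{ and }\ \phi^s(x)\ge-c_0\qquad\Longrightarrow\qquad m\le-c_0 .
\end{equation}
Fix $a$ so small that, in addition, $aM+\Lambda a^2<c_0$. We show that the right-hand side of \eqref{T2} is negative if $\delta$ is small. This is clear if $\phi^s(x)<-c_0$. Otherwise there are three cases.

If $g\le2Mr$, then \eqref{T1} and \eqref{sign} bound it by $(aM+\Lambda a^2-c_0)r^2<0$.

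If $g>2Mr$ and $\phi^s(x)\le-rg$, it is at most $-rg+2\Lambda r^2<0$.

If $g>2Mr$ and $\phi^s(x)>-rg$, then \eqref{T1} gives $|\phi^s(x)|\le rg$, so $\eta_1=\eta_2=1$. The right-hand side is then at most
\[
-\tfrac a2rg+\Lambda a^2r^2+mr^2\le-\tfrac a4rg+mr^2 .
\]
This is negative by \eqref{sign} if $g\le c_0$, and because $r$ is small if $g>c_0$.
\end{proof}

We now compose a mollifier with the Piola transform under $\Theta_h$. Smoothing operators of this type are known for fixed Lipschitz domains \cite{CW,ErnGuermond}. Here the smoothing length is tied to the elapsed time, and the essential point is a bound that is square integrable in $h$.

\begin{lemma}\label{L:ext}
In the setting of Lemma~\ref{L:deform}, let $z\in L^2$ be solenoidal and vanish outside $\Omega^*(s)\setminus U$. There are fields $R_hz\in\cD(\Omega(s+h))$ with $R_hz\to z$ in $L^2$ as $h\to0$, and
\begin{equation}\label{R1}
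\|R_hz-z\|\le C\min\{\|z\|,r\|\nabla z\|\},\qquad |(v,R_hz-z)|\le Cr\|\nabla v\|\,\|z\|\quad\text{for }v\in V(s+h).
\end{equation}
Moreover, there is $\gamma\in L^2(0,\infty)$, depending only on $z$ and with norm at most $\|z\|$, such that
\begin{equation}\label{R2}
\big|(u(t),R_{t-s}z)-(u(t'),R_{t'-s}z)\big|\le C\|\gamma\|_{L^2(0,t-s)}\Big(\int_{t'}^t\|\nabla u\|^2+\|F\|^2\Big)^{1/2}
\end{equation}
whenever $s<t'<t$ lie in $J$, and $u$ is of class $W$ on $(t',t)$ with traces at $t'$ and $t$. The constant $C$ depends only on $\phi$, $\tau$ and $U$.
\end{lemma}
\begin{proof}
Let $\rho$ be an even mollifier supported in the unit ball, and put $m_h=\rho_{\kappa r}*z$. Define $R_hz=A_h\,(m_h\circ\Theta_h^{-1})$ to be the Piola transform of $m_h$. By Lemma~\ref{L:deform}(ii), $\sigma\mapsto R_{\sigma-s}z$ is a test field on $[t',t]$.

With the unitary Fourier transform, set
\[
\gamma(h)=\big\|\,|\xi|(1+\sqrt h|\xi|)^{-2}\,\widehat z\,\big\|,\qquad\text{so that}\quad\int_0^\infty\gamma^2\,dh=\tfrac13\|z\|^2 .
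\]
We have $r\gamma(h)\le\min\{\|z\|,r\|\nabla z\|\}$, and $r\gamma(h)\to0$ as $h\to0$. Since $\widehat\rho$ is even and rapidly decreasing, $|\partial_h\widehat m_h|\le C|\xi|^2(1+r|\xi|)^{-4}|\widehat z|$. Hence
\begin{equation}\label{fourier}
\|\nabla m_h\|+r\|\partial_hm_h\|+\big\|\,|\xi|^{-1}\partial_h\widehat m_h\big\|\le C\gamma(h).
\end{equation}

By Lemma~\ref{L:deform}(i), $\Theta_h(S_h)=S_h$ and
\[
|A_h|+r|\nabla A_h|+h|\partial_hA_h|+r|\partial_h\Theta_h^{-1}|\le C .
\]
Furthermore, $q_h=R_hz-m_h$ and $\partial_hq_h$ vanish outside $S_h$. Lemma~\ref{L:deform}(iii) gives $\|m_h\|_{S_h}\le Cr\|\nabla m_h\|$. Integration along the homotopy ${\rm id}+\lambda X_h$ gives $\|m_h\circ\Theta_h^{-1}-m_h\|\le Cr\|\nabla m_h\|$. With the chain rule and \eqref{fourier} we obtain
\[
\|q_h\|\le Cr\gamma(h),\qquad\|\nabla R_hz\|\le C\gamma(h),\qquad\|\partial_hq_h\|\le C\gamma(h)/r .
\]
Lemma~\ref{L:deform}(iii) applies to $v\in V(s+h)$ as well. Therefore
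\[
|(v,q_h)|\le Cr\|\nabla v\|\,\|z\|,\qquad
|(v,\partial_hR_hz)|\le|(v,\partial_hm_h)|+\|v\|_{S_h}\|\partial_hq_h\|\le C\gamma(h)\|\nabla v\| .
\]
The convergence $R_hz\to z$ and \eqref{R1} now follow from the corresponding properties of $m_h$. Estimate \eqref{R2} follows from \eqref{test} and the Cauchy--Schwarz inequality.
\end{proof}

Reversing time gives versions of both lemmas in which $U\supset\Ko(\tau)$ and $s+h$ is replaced by $s-h$. We denote the resulting operator by $R_h^-$.

Opening and closing points may be present at the same time, and the flow may couple them through fluxes along channels. The next lemma separates them.

\begin{lemma}\label{L:split}
Let $\tau\in[0,T)$. There are open sets $\Uo\supset\Ko(\tau)$ and $\Uc\supset\Kc(\tau)$, a number $\delta>0$, and a linear operator $\Pi$, bounded on $L^2$ and on $H^1$, with the following property. For $t\in(\tau,\tau+\delta]$ and $v\in L(t)$, the field $\Pi v$ is solenoidal and vanishes outside $\Omega^*(t)$, and
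\[
\Pi v=0\ \text{ in }\Uc,\qquad \Pi v=v\ \text{ in }\Uo .
\]
\end{lemma}
\begin{proof}
Choose $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $\Ko(\tau)$ and to $0$ near $\Kc(\tau)$. The compact set $N=\supp\nabla\chi\cap\Omega^*(\tau)$ contains no critical point.

\textbf{Local correction.} For each $y\in N$ there are balls $B\ni y$ and $B'\Subset\Omega(\tau)$ with two properties. The closed convex hull of $B\cup B'$ avoids $\Ko(\tau)\cup\Kc(\tau)$. For $t$ near $\tau$, every segment from $B\cap\Omega^*(t)$ to $B'$ lies in $\Omega^*(t)$. This is clear if $y\in\Omega(\tau)$. If $y\in\Gamma(\tau)$ has outer normal $n$, take $B=B(y,\varrho)$ and $B'=B(y-5\varrho n,\varrho)$ with small $\varrho$, so that $\phi(\cdot,t)$ decreases along these segments.

Cover $N$ by finitely many such balls $B_j$. Choose $\eta_j\in C_c^\infty(B_j)$ with $\sum\eta_j=1$ near $N$, and $\omega_j\in C_c^\infty(B_j')$ with integral one. Bogovski\u{\i}'s operator $\mathcal B_j$ associated with $\omega_j$ is bounded from $L^2(B_j)$ to $H^1$, and $\dv\mathcal B_jq=q-\omega_j\int q$. The field $\mathcal B_jq$ is supported on the segments from $\supp q$ to $\supp\omega_j$; see \cite{CM} and \cite[Section~III.3]{Galdi}. Set
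\[
\Pi_0v=\chi v-\sum_j\mathcal B_j(\eta_j\,v\cdot\nabla\chi),\qquad c_j(v)=\int\eta_j\,v\cdot\nabla\chi .
\]
For suitable $\Uo$, $\Uc$ and $\delta$, the operator $\Pi_0$ has all the required properties, except that $\dv\Pi_0v=\sum_jc_j(v)\,\omega_j$.

\textbf{Balance of fluxes.} The field $v-\Pi_0v$ vanishes outside $\Omega^*(t)\setminus\Uo$. Apply the backward version of Lemma~\ref{L:deform} with $s=t$ and $h=t-\tau$. For small $\delta$ it gives a diffeomorphism that maps this compact set into $\Omega(\tau)$ and is the identity on the balls $B_j'$. The Piola transform of $v-\Pi_0v$ then has compact support in $\Omega(\tau)$ and divergence $-\sum_jc_j(v)\omega_j$. Integrating the divergence, we find
\[
\sum_{j:\,B_j'\subset O}c_j(v)=0\qquad\text{for every connected component $O$ of }\Omega(\tau).
\]
By (F2), there is a linear map $c\mapsto\Psi c\in C_c^\infty(\Omega(\tau))^d$ with $\dv\Psi c=\sum c_j\omega_j$ for all vectors $c$ that satisfy these relations. We extend it linearly to all $c$. Its range is finite dimensional, so all $\Psi c$ are supported in one compact subset of $\Omega(\tau)$. After shrinking $\Uo$, $\Uc$ and $\delta$, the operator $\Pi v=\Pi_0v-\Psi c(v)$ is as required.
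\end{proof}

\begin{lemma}\label{L:limit}
Let $u\in W$ have a trace at $\tau\in[0,T)$. Then there are Lebesgue times $t_n\downarrow\tau$ such that $u(t_n)$ converges strongly in $L^2$ to some $w\in Z(\tau)+L(\tau)$ with $P_\tau w=u(\tau)$.
\end{lemma}
\begin{proof}
Since $\|\nabla u\|^2$ is integrable, there are Lebesgue times $t_n\downarrow\tau$ with
\[
\eps_n^2:=(t_n-\tau)\|\nabla u(t_n)\|^2+\int_\tau^{t_n}\big(\|\nabla u\|^2+\|F\|^2\big)\to0 .
\]
We take them so close to $\tau$ that Lemma~\ref{L:split} applies, as well as Lemma~\ref{L:ext} with $U=\Uc$ and its backward version with $U=\Uo$. Write $u_n=u(t_n)$.

Let $m<n$. Apply \eqref{R2} with $s=t_n$, $t=t_m$ and $z=\Pi u_n$, and let $t'\downarrow t_n$ along Lebesgue times for which $u(t')\to u_n$. Together with the second estimate in \eqref{R1}, this gives
\begin{equation}\label{fwd}
|(u_m-u_n,\Pi u_n)|\le C\eps_m\|u_n\| .
\end{equation}
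In the same way we continue $u_n-\Pi u_n$ backward from $t_n$ to $\tau$. For $y_n=R^-_{t_n-\tau}(u_n-\Pi u_n)\in L(\tau)$, the backward versions of \eqref{R2} and \eqref{R1} give $\|y_n\|\le C\|u_n\|$ and
\begin{equation}\label{bwd}
|(u_n,u_n-\Pi u_n)-(u(\tau),y_n)|\le C\eps_n\|u_n\|,\qquad\|y_n-(u_n-\Pi u_n)\|\le C\eps_n .
\end{equation}
Adding \eqref{fwd} and \eqref{bwd}, we obtain
\begin{equation}\label{key}
\|u_n\|^2\le(u_m,\Pi u_n)+(u(\tau),y_n)+C(\eps_m+\eps_n)\|u_n\| .
\end{equation}

With $m$ fixed, \eqref{key} shows that $u_n$ is bounded in $L^2$. Pass to a subsequence with $u_n\rightharpoonup w$. By the definition of the trace, $P_\tau w=u(\tau)$. The weak limit $\Pi w$ of $\Pi u_n$ is solenoidal and vanishes in $\Uc$ and outside $\Omega^*(\tau)$, so $\Pi w\in Z(\tau)$. By \eqref{bwd}, $y_n\rightharpoonup w-\Pi w$. Hence $w-\Pi w\in L(\tau)$ and $(u(\tau),y_n)\to(w,w-\Pi w)$. Now \eqref{key} gives
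\[
\limsup_{n\to\infty}\|u_n\|^2\le(u_m,\Pi w)+(w,w-\Pi w)+C\eps_m .
\]
As $m\to\infty$, the right-hand side tends to $\|w\|^2$. So the convergence is strong.
\end{proof}

Let $W^+$ be the space of those $u\in W$ whose traces exist at all $t\in[0,T)$ and are right-continuous in $L^2$. Every $u\in W^+$ satisfies, for all $\tau\in[0,T)$,
\begin{equation}\label{noimp}
u(\tau)\text{ exists, and }\ \lim_{t\downarrow\tau}\,(u(t),z)=(u(\tau),z)\quad\text{for all }z\in Z(\tau).
\end{equation}
The limit is taken through Lebesgue times.

\begin{theorem}\label{T:W}
Let $u\in W$. Suppose that at each opening time $\tau<T$, either $\Ko(\tau)$ is impermeable or \eqref{noimp} holds. Then $e$ is nonincreasing. If $u$ also has a trace at $0$, then $u\in W^+$ and
\begin{equation}\label{ineq}
\tfrac12\|u(t)\|^2-\tfrac12\|u(s)\|^2\le\int_s^t(F,\nabla u)\qquad\text{for all }0\le s\le t<T .
\end{equation}
In particular, \eqref{ineq} holds for all $u\in W^+$.
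\end{theorem}
\begin{proof}
Let $\tau<T$ be any time at which the trace exists. We claim that $w=u(\tau)$ in Lemma~\ref{L:limit}. If $\Ko(\tau)$ is impermeable, which by Lemma~\ref{L:cap} includes the case that it is empty, then $w\in L(\tau)$ and so $w=P_\tau w=u(\tau)$. If \eqref{noimp} holds, then $w-u(\tau)$ lies in $Z(\tau)+L(\tau)$ and is orthogonal to both spaces. This proves the claim.

Let $\Sigma$ be the set of times in $(0,T)$ that have no neighborhood on which $e$ is nonincreasing. It is relatively closed, and it is countable by Lemma~\ref{L:between} and Assumption~\ref{A2}. If $\Sigma\ne\emptyset$, it has an isolated point $\tau$ by Baire's theorem. Then $e$ is nonincreasing on an interval on each side of $\tau$. In particular, $\|u(t)\|$ has a finite limit as $t\uparrow\tau$. By \eqref{lsc} the trace at $\tau$ exists, and by the claim
\[
\lim_{t\downarrow\tau}\|u(t)\|=\|u(\tau)\|\le\lim_{t\uparrow\tau}\|u(t)\| .
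\]
So $e$ is nonincreasing near $\tau$, a contradiction. Thus $\Sigma=\emptyset$, and $e$ is nonincreasing on $(0,T)$.

By \eqref{lsc}, traces now exist at all $\tau>0$. If the trace at $0$ exists too, the claim and the monotonicity of $e$ give $\|u(t)\|\to\|u(\tau)\|$ as $t\downarrow\tau$ through Lebesgue times, for every $\tau\in[0,T)$. Also $(u(t),u(\tau))\to\|u(\tau)\|^2$, because $u(\tau)\in L(\tau)$. Hence every trace is the strong right limit of $u$. This implies $u\in W^+$ and \eqref{ineq}.
\end{proof}

We call the evolution \emph{reversible} if, for both $\phi(x,t)$ and $\phi(x,T-t)$, Assumption~\ref{A2} holds and all opening sets are impermeable. This is so, for example, if there are countably many critical times and the critical set at each of them has zero capacity.

\begin{corollary}\label{C:parts}
If the evolution is reversible, then $W\subset C([0,T];L^2)$, the function $e$ is constant, and
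\begin{equation}\label{parts}
\langle\partial_tu,v\rangle+\langle\partial_tv,u\rangle=(u(T),v(T))-(u(0),v(0))\qquad\text{for all }u,v\in W .
\end{equation}
Moreover, the test fields on $[0,T]$ are dense in $W$.
\end{corollary}
\begin{proof}
Theorem~\ref{T:W}, applied in both directions of time, shows that $e$ is constant. So $u$ is bounded in $L^2$ and has traces at $0$ and $T$. The second part of the theorem then gives continuity from both sides, and polarization gives \eqref{parts}.

Let $u\in W$ be orthogonal in $W$ to all test fields $\varphi$. Define $v\in H_0$ by $(v,\cdot)_H=\partial_tu$. Then $(u,\varphi)_H+\int_0^T(v,\partial_t\varphi)=0$ for all $\varphi$. This means that $v\in W$, $\partial_tv=(u,\cdot)_H$, and $v(0)=v(T)=0$. Now \eqref{parts} reads $\|v\|_H^2+\|u\|_H^2=0$.
\end{proof}

\section{Well-posedness}\label{s:wellP}

We can now prove the main result.

\begin{theorem}\label{T:main}
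Let Assumptions~\ref{A1} and~\ref{A2} hold. Consider the Stokes equations with $d\ge2$ or the Navier--Stokes equations with $d=2$.

{\rm(I)} For all $f\in H_0'$ and $u_0\in L(0)$, problem \eqref{NS} has exactly one weak solution $u\in W^+$. It satisfies \eqref{EI} for all $0\le s\le t<T$. If $\tilde u\in W^+$ is the solution with data $\tilde f$, $\tilde u_0$, then
\begin{equation}\label{stab}
\sup_{t<T}\|u(t)-\tilde u(t)\|^2+\|u-\tilde u\|_H^2\le Ce^{C\beta\|u\|_H^2}\big(\|u_0-\tilde u_0\|^2+\|f-\tilde f\|_{H_0'}^2\big),
\end{equation}
with a constant $C$ that does not depend on the domain.

{\rm(II)} The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $\Ko(\tau)$ is impermeable for every $\tau\in[0,T)$.
\item[\rm(b)] For all data, \eqref{NS} has only one weak solution.
\item[\rm(c)] For $f=0$ and $u_0=0$, the only weak solution is $u=0$.
\end{itemize}
\end{theorem}
\begin{proof}
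\textbf{Stability in $W^+$.} Since $(u\otimes u,\nabla u)=0$, inequality \eqref{EI} is a case of \eqref{ineq}. For $v=u-\tilde u\in W^+$, \eqref{ineq} gives
\[
\tfrac12\|v(t)\|^2+\int_0^t\|\nabla v\|^2\le\tfrac12\|v(0)\|^2+\int_0^t(G-\tilde G,\nabla v)-\beta\int_0^t((v\cdot\nabla)u,v).
\]
For $d=2$ the last integrand is bounded by $C\|\nabla u\|\|v\|\|\nabla v\|$. Young's and Gronwall's inequalities give \eqref{stab}, and hence uniqueness in $W^+$.

\textbf{Existence in $W^+$.} Enumerate the opening times in $[0,T)$ as $\tau_1,\tau_2,\dots$. Construct $u^n$ by Lemma~\ref{L:exist}(a), restarting from the current trace whenever one of the times $\tau_1,\dots,\tau_n$ is reached. By \eqref{test}, $u^n$ is a weak solution on $(0,T)$. It satisfies \eqref{EI} with $s=0$ and is right-continuous at $\tau_1,\dots,\tau_n$. The associated fields $F^n$ are bounded in $L^2$. Let $u$ be a limit given by Lemma~\ref{L:exist}(b).

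Fix $\tau=\tau_i$ and $z\in Z(\tau)$. Apply Lemma~\ref{L:ext} with $s=\tau$ and with a neighborhood $U$ of $\Kc(\tau)$ in which $z$ vanishes. For $n\ge i$ we can let $t'\downarrow\tau$ in \eqref{R2}, and obtain
\[
|(u^n(t),R_{t-\tau}z)-(u^n(\tau),z)|\le C\|\gamma\|_{L^2(0,t-\tau)}
\]
with $C$ independent of $n$. The traces converge weakly, so $u$ obeys the same bound. Since $u$ is bounded in $L^2$ and $R_hz\to z$, we get \eqref{noimp}. By Theorem~\ref{T:W}, $u\in W^+$.

\textbf{The criterion.} Under (a), Theorem~\ref{T:W} shows that every weak solution lies in $W^+$. So (a) implies (b), and (b) implies (c).

Suppose that (a) fails. Take $z\in Z(\tau)\setminus L(\tau)$ and put $z^\perp=z-P_\tau z\ne0$. Choose $\psi_k\in\cD(\Omega(\tau))$ with $\psi_k\to P_\tau z$, and then $t_k\downarrow\tau$ with $\psi_k\in\cD(\Omega(t_k))$. The fields
\[
a_k=R_{t_k-\tau}z-\psi_k\in L(t_k)
\]
converge to $z^\perp$. Let $u^k$ be a solution on $(t_k,T)$ from Lemma~\ref{L:exist}(a), with $f=0$ and initial value $a_k$, extended by zero to $(0,t_k)$. By Lemma~\ref{L:exist}(b) and a diagonal argument, a subsequence converges in $L^2(\cQ)$ to some $u\in H_0\cap L^\infty(0,T;L^2)$, with weak convergence of the traces for $t>\tau$.

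For a test field $\varphi$ that vanishes near $T$, the only source term in the weak formulation for $u^k$ is $(a_k,\varphi(t_k))$. It tends to $(z^\perp,\varphi(\tau))=0$. So $u$ is a weak solution with zero data. On the other hand, \eqref{R2} for $u^k$, with $s=\tau$ and $t'=t_k$, gives in the limit
\[
\big|(u(t),R_{t-\tau}z)-\|z^\perp\|^2\big|\le C\|\gamma\|_{L^2(0,t-\tau)} .
\]
Hence $u(t)\ne0$ for all $t>\tau$ close to $\tau$, and (c) fails.
\end{proof}

The proof that (c) implies (a) does not use Assumption~\ref{A2}. Together with Theorem~\ref{T:class} we obtain explicit statements.

\begin{corollary}\label{C:main}
Let Assumption~\ref{A1} hold, and consider the equations of Theorem~\ref{T:main}. There is exactly one weak solution for all data if there are at most countably many opening times and each opening set has zero capacity. This includes all evolutions with finitely or countably many critical points, of any type. If $\phi$ is real analytic near its zero set, uniqueness holds if and only if no wall disappears at a time in $[0,T)$.
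\end{corollary}

\begin{remark}\rm
For the Stokes equations, the difference of two finite energy solutions with the same data and the same nonzero boundary velocity is a weak solution with zero data. So (a) also decides uniqueness for any prescribed boundary velocity for which such a solution exists.
\end{remark}

\begin{remark}\rm
Let $a(\cdot,\cdot)$ be a bounded coercive bilinear form on $H_0$, with associated operator $A$. Then $\partial_t+A$ is an isomorphism from $\{u\in W^+:u(0)=0\}$ onto $H_0'$. Indeed, this holds for $a=(\cdot,\cdot)_H$ by Theorem~\ref{T:main}. By \eqref{ineq} we have $\langle\partial_tu,u\rangle\ge0$ on this space, so the a priori estimate is uniform for convex combinations of the two forms, and the method of continuity applies. This covers variable viscosity and Oseen terms with a bounded solenoidal drift.
\end{remark}
\smallskip

In three dimensions, the classical weak--strong uniqueness argument \cite{Serrin} can be carried through the transitions.

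\begin{theorem}\label{T:3D}
Let $d=3$ and $\beta=1$, and let the evolution be reversible. Let $u$ be a weak solution that satisfies \eqref{EI} with $s=0$, as provided by Lemma~\ref{L:exist}. If $v\in L^8(0,T;L^4)$ is a weak solution with the same data, then $u=v$.
\end{theorem}
\begin{proof}
We have $v\in W$. By Corollary~\ref{C:parts}, $v$ is continuous in $L^2$ and satisfies \eqref{EI} with equality. The function $(u(t),v(t))$ is continuous, since $u$ is bounded in $L^2$ and $(u(t),y)\to(u(\tau),y)$ as $t\to\tau$ for all $y\in L(\tau)$. We claim that
\begin{equation}\label{cross}
\tfrac{d}{dt}(u,v)=(G,\nabla u+\nabla v)-2(\nabla u,\nabla v)-((u\cdot\nabla)u,v)-((v\cdot\nabla)v,u).
\end{equation}
The right-hand side is integrable because $u\in L^{8/3}(0,T;L^4)$. A continuous function that is locally constant outside a closed countable set is constant. So it suffices to prove \eqref{cross} on compact intervals without critical times.

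There we define $E$ and $\cL$ as in Lemma~\ref{L:between}, but with the field $b=-\phi_t\nabla\phi/(|\nabla\phi|^2+\phi^2)$ from \cite{OR}. Its flow maps the domains onto each other. Let $v^h$ be the forward average \eqref{steklov} of $v$, and let $u_h$ be the analogous average of $u$ over $(t-h,t)$. Test the equation for $u$ with $\zeta v^h$ and the equation for $v$ with $\zeta u_h$. This is justified as before, since for fixed $h$ the approximating test fields also converge in $L^\infty(H^1)$.

Put $k(t,\sigma)=(E(\sigma,t)u(t),E(\sigma,t+h)v(t+h))$. Then
\[
\begin{split}
\int\zeta\big[(u,\partial_tv^h)+(v,\partial_tu_h)\big]={}&\frac1h\int\big[\zeta(t)k(t,t)-\zeta(t+h)k(t,t+h)\big]\\
&-\int\zeta\big[(u,\cL v^h)+(v,\cL u_h)\big].
\end{split}
\]
Since $\partial_\sigma E(\sigma,\cdot)=-\cL E(\sigma,\cdot)$, the terms with $\cL$ cancel as $h\to0$, and the limit is $-\int\zeta'(u,v)$. The remaining terms converge because $v^h\to v$ in $L^2(H^1)\cap L^8(L^4)$ and $u_h\to u$ in $L^2(H^1)$. This proves \eqref{cross}.

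Combining \eqref{cross} with the two energy relations, we find for $w=u-v$ that
\[
\tfrac12\|w(t)\|^2+\int_0^t\|\nabla w\|^2\le\int_0^t((w\cdot\nabla)w,v)\le C\int_0^t\|w\|^{1/4}\|\nabla w\|^{7/4}\|v\|_{L^4}.
\]
Young's and Gronwall's inequalities give $w=0$.
\end{proof}

\section{Two counterexamples}\label{s:ex}

\subsection{The capacity condition is sharp}
For a smooth level set function, a permeable set can be much smaller than a wall. The next result applies, for instance, to Cantor sets of any dimension greater than $d-2$ in a hyperplane.

\begin{theorem}\label{T:sieve}
Let $\tau\in(0,T)$, and let $A\subset\R^{d-1}$ be a compact set such that $A\times\{0\}$ has positive capacity in $\R^d$. There is $\phi$ satisfying Assumptions~\ref{A1} and~\ref{A2} for which $\Ko(\tau)=A\times\{0\}$ and this set is permeable.
\end{theorem}
\begin{proof}
Write $x=(x',x_d)$. By scaling we may assume $A\subset\{|x'|<1\}$. Choose $\psi\in C^\infty(\R^{d-1})$ that vanishes on $A$, is positive on $\{|x'|<1\}\setminus A$, satisfies $\psi\le\frac14\dist(\cdot,A)^2$ near $A$, and equals $1-|x'|^2$ near and outside the unit sphere. After a perturbation that is small in the Whitney topology of $\R^{d-1}\setminus A$, its critical points outside $A$ are nondegenerate, hence countable.

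Let $\Omega(t)$ be a fixed large ball with the obstacle $\{x_d^2+t-\tau\le\psi(x')\}$ removed. Take $\phi=\psi-x_d^2-(t-\tau)$ near the obstacle, and let $\phi$ have no critical points on the outer sphere. Then both assumptions hold, $\Ko(\tau)=A\times\{0\}$, there are no closing points, and $\Omega(\tau)$ is connected.

Since the capacity is positive, $A\times\{0\}$ carries a probability measure in $H^{-1}(\R^d)$. This is a measure $\mu$ on $A$ with $\int|\widehat\mu(\xi')|^2(1+|\xi'|)^{-1}d\xi'<\infty$. Let $\rho\ge0$ be an even mollifier in the unit ball of $\R^{d-1}$. Define $z_0$ as a superposition of straight lines through $A\times\{0\}$:
\[
(z_0,y)=\iiint y(a+\sigma\theta,\sigma)\cdot(\theta,1)\,d\sigma\,\rho(\theta)\,d\theta\,d\mu(a),\qquad y\in C_c^\infty(\R^d)^d .
\]
This field is solenoidal, smooth for $x_d\ne0$, and supported in $\{\dist(x',A)\le|x_d|\}$. Moreover, $|z_0|\le\sqrt2\,(\rho_{|x_d|}*\mu)(x')$. By Plancherel's theorem and the choice of $\mu$, it belongs to $L^2_{\rm loc}$.

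Let $\eta$ be a smooth cut-off, equal to $1$ near $A\times\{0\}$ and supported in a small neighborhood of that set. Then $z_0\cdot\nabla\eta$ lies in $C_c^\infty(\Omega(\tau))$ and has zero integral. By (F2) it equals $\dv z_1$ for some $z_1\in C_c^\infty(\Omega(\tau))^d$. Thus $z=\eta z_0-z_1\in Z(\tau)$. The function $p=\eta\operatorname{sign}x_d$ is smooth in $\Omega(\tau)$, with bounded gradient. Integrating along the lines, we get
\[
\int_{\Omega(\tau)}z\cdot\nabla p=\int\operatorname{sign}(x_d)\,z_0\cdot\nabla(\eta^2)=-2 .
\]
Hence $z\notin L(\tau)$.
\end{proof}

\subsection{A point that emits energy}
In view of Corollary~\ref{C:main}, one might expect that countably many critical points are harmless even without Assumption~\ref{A1}. This is false.

\begin{theorem}\label{T:point}
Let $d=2$, let $B$ be the unit disc, and let $\tau\in(0,T)$. There is a smooth $\phi$ with $\Omega(t)=B$ for $t<\tau$ and $\Omega(\tau)=B\setminus\{0\}$ that has the following properties. All critical points other than $(0,\tau)$ are nondegenerate and satisfy $\phi_t\ne0$. The Stokes problem with zero data has a nonzero weak solution in $L^\infty(0,T;L^2)$.
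\end{theorem}

The proof rests on a known principle: repeated projections onto slowly turning subspaces move a vector with almost no loss of norm; see \cite{AV,KP}. We realize the projections by thin obstacles that exist for a short time, and use them to expand a vortex from zero size.

\begin{proof}
\textbf{Realizing a projection.} Let $O\subset B$ be the closure of a smooth open set, $D=B\setminus O$, and let $P_D$ be the projection onto $L(D)$. Take a Morse function $q>-1$ with $O=\{q\le0\}$ and $0$ a regular value. Consider the domains $B\setminus\{q\le\lambda(t)\}$. The smooth function $\lambda$ rises from $-1$ to $0$ in time $\tau_1$, stays at $0$ for time $\tau_2$, and returns to $-1$ in time $\tau_1$, with $\lambda'\ne0$ wherever $-1<\lambda<0$. We call this evolution a \emph{cycle}. It has finitely many critical points, all nondegenerate and with $\phi_t\neq0$.

By Corollaries~\ref{C:main} and~\ref{C:parts}, the three stages define contractive Stokes solution operators $\cS_1,\cS_2,\cS_3$. The set $D$ is contained in all the domains, so \eqref{test} gives
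\[
|(\cS_iy-y,\varphi)|\le\sqrt{\tau_1}\,\|y\|\,\|\nabla\varphi\|\qquad\text{for }\varphi\in\cD(D),\quad i=1,3 .
\]
Let $\tau_1\to0$. For $y\in L(B)$ we have $\cS_1y\in L(D)$, hence $\cS_1y\rightharpoonup P_Dy$. For $y\in L(D)$ we have $(\cS_3y,y)\to\|y\|^2$, hence $\cS_3y\to y$. The operator $\cS_2$ is the Stokes semigroup of $D$ at time $\tau_2$. It is compact and tends strongly to the identity as $\tau_2\to0$. So for a given $y\in L(B)$, choosing first $\tau_2$ and then $\tau_1$, we obtain an arbitrarily short cycle that maps $y$ arbitrarily close to $P_Dy$.

\textbf{A family of vortices.} With the polar angle $\vartheta$, let
\[
\ell_\theta(x)=\log|x|+\tfrac38\theta+\varrho(\vartheta+\theta),\qquad\varrho(\vartheta)=\sin\vartheta-\tfrac12\sin2\vartheta .
\]
Put $v_\theta=\nabla^\perp\big(\Phi(\ell_\theta)\big)$, where $0\ne\Phi'\in C_c^\infty(-1,0)$. This field is supported in the ring $A_\theta=\{-1\le\ell_\theta\le0\}$, which lies in $B$ for $\theta\ge\theta_0$ and shrinks to the origin as $\theta\to\infty$. A change of $\theta$ rotates and dilates the stream function, which preserves the Dirichlet integral. So $\|v_\theta\|$ and $\|\partial_\theta^2v_\theta\|$ are constant, and we normalize $\|v_\theta\|=1$.

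Let $\Psi\in H^1(-1,0)$. In the coordinates $(\ell_\theta,\vartheta)$ we compute
\begin{equation}\label{orth}
\big(\partial_\theta v_\theta,\nabla^\perp(\Psi(\ell_\theta))\big)=\int_{-1}^0\!\int_0^{2\pi}\Psi'\Big[\Phi''\,(\tfrac38+\varrho')(1+\varrho'^2)+\Phi'\,\varrho'\varrho''\Big]\,d\vartheta\,d\ell=0 .
\end{equation}
Here we used $\int\varrho'=\int\varrho'\varrho''=0$, $\int(1+\varrho'^2)=4\pi$ and $\int\varrho'^3=-\frac32\pi$.

Let $D_N$ be the disc $B$ with the closed curves $\{\ell_\theta=-j2^{-N}\}$, $0\le j\le2^N$, removed. The spaces $L(D_N)$ decrease with $N$. They contain $v_\theta$, as one sees by making $\Phi$ locally constant near the removed levels. The stream function of any field in their intersection has constant trace on a dense set of level curves in $A_\theta$. By continuity of traces it has the form $\Psi(\ell_\theta)$ in $A_\theta$. So $P_{D_N}\partial_\theta v_\theta\to0$ by \eqref{orth}.

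By Taylor's formula, for each $\eps>0$ we therefore have $\|P_{D_N}v_{\theta+\eps}-v_\theta\|\le C\eps^2$ for large $N$. The same holds, with a larger $C$, if the curves are thickened to sufficiently thin closed rings, because every field in $\cD(D_N)$ avoids such rings. By the first step, there is an arbitrarily short cycle, with obstacles as close to $A_\theta$ as we wish, whose solution operator $\cS$ satisfies
\begin{equation}\label{cycle}
\|\cS v_{\theta+\eps}-v_\theta\|\le C_0\eps^2 .
\end{equation}
The constant $C_0$ does not depend on $\theta$ or $\eps$.

\textbf{Concatenation.} Choose $\eps_n>0$ with $\sum\eps_n=\infty$ and $C_0\sum\eps_n^2\le\frac12$, and put $\theta_{n+1}=\theta_n+\eps_n$. For each $n\geq0$ take a cycle satisfying \eqref{cycle} with $(\theta,\eps)=(\theta_n,\eps_n)$, such that the total duration is less than $T-\tau$. Place these cycles on consecutive intervals $[t_{n+1},t_n]$ with $t_n\downarrow\tau$.

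The space--time obstacles are disjoint smooth compact sets that accumulate only at $(0,\tau)$. Remove them and this point from $B\times(0,T)$. The resulting set has a smooth defining function away from $(0,\tau)$. Multiplying it by a positive function that vanishes fast enough at $(0,\tau)$ gives a smooth $\phi$.

Let $u^n$ be the solution on $(t_n,T)$ with $f=0$ and $u^n(t_n)=v_{\theta_n}$, extended by zero. By \eqref{cycle} and contractivity, $\|u^n(t_m)-v_{\theta_m}\|\le\frac12$ for $m\le n$. Lemma~\ref{L:exist}(b) and a diagonal argument give a limit $u\in H_0\cap L^\infty(0,T;L^2)$ with $\|u(t_m)\|\ge\frac12$ for all $m$. The source term $(v_{\theta_n},\varphi(t_n))$ in the weak formulation for $u^n$ tends to zero, since the supports of $v_{\theta_n}$ shrink to a point. Hence $u$ is a nonzero weak solution with zero data.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:exist}}\label{App}

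We begin with (b). By \eqref{test}, the functions $(u^n(t),\varphi_j)$ are bounded, and their derivatives are bounded in $L^2(I_j\cap(s,T))$. Along a diagonal subsequence they converge locally uniformly on $I_j\cap[s,T]$ for every $j$. The fields $u^n(t)$ are bounded and lie in $L(t)$, and the $\varphi_j$ with $t\in I_j$ are dense in $L(t)$. Hence $u^n(t)$ converges weakly to some $u(t)\in L(t)$ for every $t$.

The supports are uniformly bounded, so this convergence is strong in $H^{-1}(\R^d)$. The inequality $\|v\|^2\le\|v\|_{H^{-1}}\|v\|_{H^1}$ and dominated convergence give $u^n\to u$ in $L^2(s,T;L^2)$. We can therefore pass to the limit in \eqref{dt}. Since $(u(t),\varphi_j)$ is continuous on $I_j\cap[s,T]$, the field $u(t)$ is the trace of $u$ at every $t$.

For (a) we use time slicing; cf.\ \cite{CNO}. Divide $[s,T]$ into $n$ equal intervals $[t_k,t_{k+1}]$, and let $D_k=\bigcap_{t_k\le t\le t_{k+1}}\Omega(t)$. These sets are open and bounded. The Galerkin method \cite{Hopf} gives a weak solution in $L^2(t_k,t_{k+1};V(D_k))$ that is weakly continuous in $L(D_k)$ and satisfies the energy inequality from $t_k$. As its initial value we take the projection onto $L(D_k)$ of the final value on the previous interval, or of the given initial value if $k=0$.

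The resulting field $u^n$ satisfies $u^n(t)\in L(t)$ for all $t$, and $u^n(t)\in V(t)$ for a.e.\ $t$. Since projections do not increase the norm, it obeys \eqref{EI} with the given initial value on the right-hand side. A fixed test field $\varphi$ satisfies $\varphi(t)\in\cD(D_k)$ on each $[t_k,t_{k+1}]$ once $n$ is large. The jumps of $u^n$ are then orthogonal to $\varphi(t_k)$, so $u^n$ satisfies \eqref{test} for this $\varphi$.

The argument for (b) therefore applies to $u^n$. By Lemma~\ref{L:H0} the limit is a weak solution, and \eqref{EI} follows by lower semicontinuity. Finally, \eqref{EI} gives $\limsup_{t\downarrow s}\|u(t)\|\le\|u(s)\|$, while $(u(t),u(s))\to\|u(s)\|^2$. Hence $u(t)\to u(s)$ in $L^2$. \hfill$\square$

\end{document}
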